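# Strongly Wiggly Relativistic Strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the renormalization of the energy per unit length $\epsilon$ and the tension $\tau$ of a string with arbitrary equation of state, to all orders in the amplitude of its wiggles. The result follows from three exact sum rules, one of which states that the renormalized value of $\epsilon\tau$ is the average of its bare value. For wiggles that leave the bare density uniform it takes a closed form, which integrates the renormalization group flow of the whole equation of state under transverse wiggles. For other transverse wiggles we compute the first correction to this form, which is of fourth order. We also bound the departure of a very wiggly current-carrying string from $\epsilon\tau=\mu^2$, with no assumption on the spectrum of the wiggles.

---

A string with unresolved wiggles looks like a smooth string with a different energy per unit length $\bar\epsilon$ and tension $\bar\tau$. For a Nambu-Goto (NG) string of tension $\mu$, Carter [1] and Vilenkin [2] found $\bar\epsilon\bar\tau=\mu^2$. This "transonic" relation is now known to be exact [3,4]. The limits of wiggly NG strings have been characterized mathematically [5], and the relation is used in models of string networks [6]. Much less is known for other strings, such as superconducting ones [7], which are not transonic [8]. Hong, Kim and Sikivie [9] computed $\bar\epsilon$ and $\bar\tau$ for a general equation of state to second order in the amplitude. Kim and Sikivie [10] added, at the same order, a recursion for the running of all the derivatives $d^p\tau/d\epsilon^p$. We know of no treatment of the general case beyond that order, and we give one here.

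Our tool is the fact that a Jacobian commutes with averaging. This is the div-curl lemma of Murat and Tartar [11], which Serre [12] applied to large oscillations in hyperbolic systems. Zamolodchikov's factorization of $\langle T\bar T\rangle$ [13] is its quantum counterpart. The lemma is old. What is new is its consequences for general strings.

We work in flat spacetime with signature $(+,-,-,-)$. Let $X^\mu(\sigma)$ be the worldsheet and $h_{ab}$ its metric. Let $u$ and $w$ be the timelike and spacelike unit eigenvectors of its stress tensor. The equations of motion are [9,14]

$$
\partial_a\left(\sqrt{-h}\,t^{ab}\partial_bX^\mu\right)=0,\qquad t^{ab}=\epsilon\,u^au^b-\tau\,w^aw^b, \tag{1}
$$

with $\tau=\tau(\epsilon)$. The transverse and longitudinal wave speeds are given by $v_T^2=\tau/\epsilon$ and $v_L^2=-d\tau/d\epsilon$. We take $\epsilon$ to stay in a compact range on which $0<\tau<\epsilon$ and $0\le v_L^2\le1$. Define a carrier density $n$ and a chemical potential $\nu$ by

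$$
\frac{dn}{n}=\frac{d\epsilon}{\epsilon-\tau},\qquad \nu=\frac{d\epsilon}{dn}=\frac{\epsilon-\tau}{n}, \tag{2}
$$

so that $d\tau=-n\,d\nu$. The components of Eq. (1) along $u$ and $w$ are $u^a\partial_a\epsilon+(\epsilon-\tau)\nabla_au^a=0$ and $w^a\partial_a\tau-(\epsilon-\tau)\nabla_aw^a=0$. They state that $nu^a$ and $\nu w^a$ are conserved, as is known from Carter's work [14].

Let $e^0,e^1$ be the one-forms dual to $u,w$. A current $Au^a+Bw^a$ is conserved if and only if $Ae^1-Be^0$ is closed. Hence there are potentials $Y^\mu,\phi,\psi$ with

$$
\begin{aligned}
dX^\mu&=u^\mu e^0+w^\mu e^1, & d\phi&=n\,e^1,\\
dY^\mu&=\tau w^\mu e^0+\epsilon u^\mu e^1,\qquad & d\psi&=\nu\,e^0 .
\end{aligned} \tag{3}
$$

The existence of $Y^\mu$ is energy-momentum conservation, and it survives any discontinuity. The potentials $\phi$ and $\psi$ survive kinks, which move at speed $v_T$ and leave $\epsilon$ continuous. In general they do not survive longitudinal shocks, so we exclude shocks whenever we use $\phi$ or $\psi$.

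We call the wiggles *homogeneous* if there are coordinates $\sigma\in\mathbb R^2$ with the following properties. The vectors $u^\mu,w^\mu$ and the gradients (3) are bounded. Each potential $F$ differs from a linear function $\bar F$ by $o(|\sigma|)$. The plane $\bar X^\mu$ is timelike. This covers periodic and quasiperiodic motions of any amplitude, and the string may double back on itself. By a Lorentz transformation and a linear change of $\sigma$ we set $\bar X^\mu=(\sigma^0,\sigma^1,0,0)\equiv(t,x,0,0)$. We orient $w$ so that $e^0\wedge e^1=\sqrt{-h}\,d\sigma^0\wedge d\sigma^1$, and define

$$
[f]=\lim_{R\to\infty}\frac1{R^2}\int_{D_R}f\sqrt{-h}\,d^2\sigma , \tag{4}
$$

where $D_R$ is a centered square of side $R$. For any two potentials,

$$
dF_1\wedge dF_2=f\,e^0\wedge e^1\quad\Longrightarrow\quad d\bar F_1\wedge d\bar F_2=[f]\,dt\wedge dx . \tag{5}
$$

Indeed, by Stokes' theorem the integrals over $D_R$ of the two left-hand sides differ by $\oint\{(F_1-\bar F_1)\,dF_2-(F_2-\bar F_2)\,d\bar F_1\}$, which is $o(R^2)$. This also shows that $[f]$ exists.

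Let us apply Eq. (5) first to $X$ and $Y$. From Eqs. (3),

$$
\begin{aligned}
dX^\mu\wedge dY^\nu&=(\epsilon u^\mu u^\nu-\tau w^\mu w^\nu)\,e^0\wedge e^1,\\
dX^0\wedge dX^1&=J\,e^0\wedge e^1,\qquad J\equiv u^0w^1-w^0u^1,\\
dY^0\wedge dY^1&=-\epsilon\tau J\,e^0\wedge e^1 .
\end{aligned} \tag{6}
$$

The coarse grained stress tensor is $\bar T^{\mu\nu}=[\epsilon u^\mu u^\nu-\tau w^\mu w^\nu]$. By the first line it vanishes for $\mu=2,3$, and by symmetry also for $\nu=2,3$. For a null vector $k$ in the $t$-$x$ plane, $\bar T^{\mu\nu}k_\mu k_\nu\ge[(\epsilon-\tau)(u\cdot k)^2]>0$. A boost along $x$ therefore brings it to the form $\mathrm{diag}(\bar\epsilon,-\bar\tau,0,0)$. In that frame $d\bar Y^0=\bar\epsilon\,dx$ and $d\bar Y^1=\bar\tau\,dt$.

The second line gives $[J]=1$, and we write $\langle f\rangle\equiv[fJ]$. If the string does not double back, then $J>0$ and $\langle f\rangle$ is the ordinary average over $t$ and $x$. The trace of $\bar T^{\mu\nu}$ and the third line now give

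$$
\bar\epsilon+\bar\tau=[\epsilon+\tau],\qquad \bar\epsilon\,\bar\tau=\langle\epsilon\tau\rangle . \tag{7}
$$

These two sum rules hold even in the presence of shocks.

Next we include $\phi$ and $\psi$. Since $dX^\mu\wedge d\phi=nu^\mu e^0\wedge e^1$, we have $d\bar\phi=\bar n\,dx-j\,dt$. Here $\bar n=[nu^0]$ is the coarse grained carrier density and $j=[nu^1]$ is the carrier flux. Write $d\bar\psi=\psi_t\,dt+\psi_x\,dx$. The pairs $(\psi,Y^0)$, $(\psi,X^0)$, $(Y^0,\phi)$ and $(\psi,\phi)$ give, in turn,

$$
\bar\epsilon\,\psi_t=[\nu\epsilon u^0],\quad \psi_x=-[\nu w^0],\quad \bar\epsilon\,j=[\tau nw^0],\quad \bar n\psi_t+j\psi_x=[\epsilon-\tau]. \tag{8}
$$

Substituting the first three in the fourth yields the third sum rule,

$$
\bar\epsilon\,[\epsilon-\tau]=\bar n\,[\nu\epsilon u^0]-[\nu w^0]\,[\tau nw^0]. \tag{9}
$$

Eqs. (7) and (9) can be solved for the renormalized parameters. To all orders in the wiggles, and for any equation of state,

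$$
\boxed{\ \bar\epsilon=\sqrt{\bar n^2PQ-M}\,,\qquad \bar\tau=M/\bar\epsilon\ } \tag{10}
$$

where

$$
M=\langle\epsilon\tau\rangle,\qquad P=\frac{[\nu\epsilon u^0]}{[nu^0]}-\frac{[\nu w^0][\tau nw^0]}{\bar n^2},\qquad Q=\frac{[\epsilon+\tau]}{[\epsilon-\tau]} . \tag{11}
$$

Suppose that $j=0$, as is the case for wiggles that are reflection symmetric on average. The second term of $P$ then vanishes by Eqs. (8). The quantities $M$, $P$ and $Q$ become weighted means of $\epsilon\tau$, $\nu\epsilon/n$ and $(\epsilon+\tau)/(\epsilon-\tau)$, which are functions of the bare density alone. The weights are positive, provided in the case of $M$ that the string does not double back. The range of the bare density therefore bounds $\bar\epsilon$ and $\bar\tau$ at given $\bar n$, however large the displacements are.

We turn to transverse wiggles, beginning with those that leave $\epsilon$ uniform. The weights then drop out, and for $j=0$ Eq. (10) says that two quantities are not renormalized:

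$$
\bar\epsilon\bar\tau=\epsilon\tau\equiv m^2,\qquad \frac{\bar\epsilon(\bar\epsilon+\bar\tau)}{\bar n^2}=\frac{\epsilon(\epsilon+\tau)}{n^2}\equiv G . \tag{12}
$$

For $j\ne0$, as in a wave running one way, Eqs. (8) show that $\bar n^2$ is replaced by $\bar n^2-j^2\bar\epsilon/\bar\tau$. We take $j=0$ until further notice. Put $z=(n/\bar n)^2$, which is at most one because $|J|\le u^0$. Then

$$
\frac{\bar\epsilon}{\epsilon}=\frac{\tau}{\bar\tau}=\left(\frac{1+v_T^2(1-z)}{z}\right)^{1/2}. \tag{13}
$$

Every $z$ in $(0,1]$ occurs, for every equation of state. Let $g_1,g_2$ be bounded zigzag functions with slopes $\pm\sqrt{(1-z)/2}$, and take

$$
X^\mu=\left(p\,\sigma^0,\ \sqrt z\,\sigma^1,\ g_1(\sigma^1-v_T\sigma^0),\ g_2(\sigma^1+v_T\sigma^0)\right), \tag{14}
$$

with $p^2=1+v_T^2(1-z)$. The metric is $h_{ab}=\mathrm{diag}(1,-1)$. With constant $t^{ab}=\mathrm{diag}(\epsilon,-\tau)$, Eq. (1) reduces to $\epsilon\,\partial_0^2X=\tau\,\partial_1^2X$, which is satisfied. Direct averaging gives $\bar n=n/\sqrt z$, $\bar\epsilon=\epsilon p/\sqrt z$ and $\bar\tau=\tau\sqrt z/p$, in agreement with Eq. (13).

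Eqs. (12) determine the tension as a function $\tau_0(\bar n,\bar\epsilon)$. To see this, put $a=v_T^2$, $b=v_L^2$ and $\ell=\ln n$, and let a subscript $\ell$ denote $d/d\ell$. Eq. (2) gives

$$
\begin{gathered}
\epsilon_\ell=\epsilon(1-a),\qquad \tau_\ell=-b\,\epsilon_\ell,\qquad a_\ell=-(1-a)(a+b),\\
(m^2)_\ell=\epsilon^2(1-a)(a-b),\qquad (\ln G)_\ell=-\frac{H}{1+a},
\end{gathered} \tag{15}
$$

where $H=a(3+a)+b(1-a)>0$. At fixed $\bar n$, the derivative of $\bar\epsilon^2=\bar n^2G-m^2$ is

$$
(\bar n^2G-m^2)_\ell=-\epsilon^2\{H/z+(1-a)(a-b)\}\le-4\epsilon\tau, \tag{16}
$$

with equality at $z=1$. Thus $\bar n$ and $\bar\epsilon$ fix the bare state, and $\tau_0=m^2/\bar\epsilon$. At $z=1$ one finds $\partial\tau_0/\partial\bar\epsilon=-\frac12(1+a+b-b/a)$. This is the lowest order transverse result of Ref. [9].

General transverse wiggles excite longitudinal ones, and $\bar\tau$ departs from $\tau_0$. We compute the leading departure in perturbation theory, which is formal in the same sense as in Refs. [9,10]. Use the gauge $X^\mu=(t,x,\mathbf y)$. To first order, $\mathbf y=\mathbf f_1(x-v_Tt)+\mathbf f_2(x+v_Tt)$. We count the longitudinal velocity $\beta$ and the density contrast $\delta=\ell-\langle\ell\rangle$ as second order. The conservation laws for $nu^a$ and $\nu w^a$ become

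$$
\partial_t\left(\delta+\tfrac12\mathbf y'^2\right)+\beta'=0,\qquad \partial_t\left(\beta+\dot{\mathbf y}\cdot\mathbf y'\right)+\partial_x\left(b\,\delta-\tfrac12\dot{\mathbf y}^2\right)=0 .
$$

Eliminating $\beta$, we recover the forced wave equation of Ref. [9] in the form

$$
(\partial_t^2-b\,\partial_x^2)\,\delta=-(\partial_t^2-a\,\partial_x^2)\,\chi,\qquad \chi\equiv\mathbf f_1'\cdot\mathbf f_2' . \tag{17}
$$

So $\delta$ is a free longitudinal wave plus a forced part. Wavenumbers $k_1$ in $\mathbf f_1$ and $k_2$ in $\mathbf f_2$ force the component

$$
\delta_{k_1k_2}=-\frac{4a\,k_1k_2}{b(k_1+k_2)^2-a(k_1-k_2)^2}\,\chi_{k_1k_2}. \tag{18}
$$

We assume that no pair present in the wiggles makes the denominator vanish.

Eq. (10) now gives the fourth order result from these second order fields alone. Write $M=m^2+\Delta M$ and $PQ=G(1+\Delta)$, with $m^2$ and $G$ evaluated at $\langle\ell\rangle$. Relative to $dt\,dx$, the area element is $1+\frac12(\mathbf y'^2-\dot{\mathbf y}^2)$, and the weight in $P$ is proportional to $1+\delta+\frac12\mathbf y'^2$. For $b\neq a$, Eq. (17) shows that $\delta$ is uncorrelated with $\mathbf f_1'^2$ and $\mathbf f_2'^2$. (For $b=a$, $\Delta$ will drop out.) In correlations with $\delta$ the two weights may thus be replaced by $1+(1+a)\chi$ and $1+\delta+\chi$.

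The logarithmic derivatives of $\nu\epsilon/n$ and $(\epsilon+\tau)/(\epsilon-\tau)$ are $b-a$ and $-2(a+b)/(1+a)$. Taylor expansion then gives

$$
\Delta M=\tfrac12(m^2)_{\ell\ell}\langle\delta^2\rangle,\qquad \Delta=\tfrac12K\langle\delta^2\rangle-(3a+b)\langle\delta\chi\rangle, \tag{19}
$$

where

$$
K=2(b-a)+(b-a)^2+(b-a)_\ell+\frac{(\epsilon+\tau)_{\ell\ell}}{\epsilon+\tau}-\frac{(\epsilon-\tau)_{\ell\ell}}{\epsilon-\tau}.
$$

From Eqs. (15),

$$
\begin{aligned}
(m^2)_{\ell\ell}&=\epsilon^2(1-a)\,(a-3b+3ab-b^2-b_\ell),\\
(1+a)K&=b-3a-2ab-a^2-3a^2b-b^2+ab^2-(1-a)b_\ell .
\end{aligned}
$$

By Eqs. (10) and (16), the uniform state with the same $\bar n$ and $\bar\epsilon$ has $\ell=\langle\ell\rangle-\{\epsilon(\epsilon+\tau)\Delta-\Delta M\}/4\epsilon\tau$. Subtracting its value of $m^2$ from $M$, we get

$$
4\tau\,(\bar\tau-\tau_0)=H\,\Delta M+(1+a)(m^2)_\ell\,\Delta . \tag{20}
$$

Multiplying out gives $H(m^2)_{\ell\ell}+(1+a)K(m^2)_\ell=-4\epsilon^2(1-a)(ab_\ell-ba_\ell)$. Hence, through fourth order,

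$$
\bar\tau=\tau_0(\bar n,\bar\epsilon)-(\epsilon-\tau)\left\{\frac a2\Big(\frac ba\Big)_{\!\ell}\langle\delta^2\rangle+\frac{(1+a)(a-b)(3a+b)}{4a}\langle\delta\chi\rangle\right\}. \tag{21}
$$

Eq. (21) passes two checks. The correction vanishes for a transonic string, for which $b\equiv a$. A free longitudinal wave has $\chi=0$ and adds the energy $\Delta\bar\epsilon=(\epsilon-\tau)b\langle\delta^2\rangle$ at fixed $\bar n$. Eq. (21) then gives $\Delta\bar\tau=-\Delta\bar\epsilon\,\{1+(\ln v_L)_\ell\}$, which is Eq. (3.18) of Ref. [10].

As an example, take the initial condition of Ref. [9]: a straight string in the state $(n_0,\epsilon_0)$, with $\dot y(0,x)=\beta_T\sin kx$. Conservation fixes $\bar n=n_0$, and fixes $\bar\epsilon$ to be the mean of $\epsilon_0(1-\beta_T^2\sin^2kx)^{-1/2}$. For $b>0$, and with $A=\beta_T^2/8a$,

$$
\begin{aligned}
\chi&=A\,(\cos2kx-\cos2v_Tkt),\\
\delta&=A\left\{\cos2v_Tkt-\frac ab\cos2kx\,(1-\cos2v_Lkt)\right\}.
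\end{aligned}
$$

Inserting $\langle\delta^2\rangle=A^2(\frac12+\frac{3a^2}{4b^2})$ and $\langle\delta\chi\rangle=-\frac12A^2(1+\frac ab)$ in Eq. (21) gives the tension through order $\beta_T^4$. In general the correction depends on polarization, since $\chi=0$ when the two movers are polarized at right angles. Beyond lowest order, the power spectrum alone therefore does not determine the renormalization.

We can now integrate the renormalization group for transverse wiggles. Let $E=\epsilon/n$ and $L=1/n$ be the energy and length per carrier, and similarly for $\bar E$ and $\bar L$. Eqs. (12) say that $m$ and $E^2+m^2L^2$ are invariant. Thus for some $s\ge0$,

$$
\bar E^2=E^2+ms,\qquad \bar L^2=L^2-\frac sm,\qquad \bar\epsilon=\frac{\bar E}{\bar L},\qquad \bar\tau=\frac{m^2\bar L}{\bar E}. \tag{22}
$$

The bare string obeys $dE=\tau\,dL$, that is, $E\,dE=m^2L\,dL$. Differentiating Eqs. (22) then gives

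$$
d\bar E=\bar\tau\,d\bar L+\frac m{\bar E}\,ds . \tag{23}
$$

The change in energy equals the work done by the tension precisely when $s$ is constant, so $s$ is the adiabatic invariant of this family of states. At fixed $s$, Eqs. (22) give the renormalized equation of state in parametric form, with the bare state as parameter.

Because $m$ is invariant, applying the map (22) with $s_1$ and then $s_2$ is the same as applying it with $s_1+s_2$. By the remark after Eq. (16), an infinitesimal step is the lowest order transverse renormalization, and it has $ds=mL^2\langle\mathbf y'^2\rangle$. The stretching law of Ref. [10] is $|\mathbf y|\propto(\epsilon\tau)^{-1/4}$ at fixed comoving wavenumber, which says that this $ds$ is unchanged by stretching. Eqs. (22) therefore solve the entire hierarchy of Ref. [10] for transverse wiggles. The scale enters through $-ds/d\ln k=W_T\,\bar\epsilon/(\bar n^2\bar v_T)$, where $W_T$ is the contribution to $\langle\dot{\mathbf y}^2\rangle$ per unit $\ln k$. The solution by straight characteristics resembles that of the Burgers equation for $T\bar T$ deformed spectra [15].

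Where does the flow lead? The distance from the transonic case is measured by $\eta=1-v_L^2/v_T^2\le1$, and Eqs. (15) give $d\ln m=-\frac12\eta(1-v_T^2)\,d\ln L$. The same relation holds for the renormalized string, with the same $m$. At fixed $s$, Eqs. (22) give $z\,d\ln\bar L=d\ln L+\frac12(1-z)\,d\ln m$. Therefore

$$
\bar\eta=\eta\;\frac{1-v_T^2}{1-\bar v_T^2}\;\frac{z}{1-\frac14(1-z)(1-v_T^2)\,\eta}. \tag{24}
$$

The last denominator is at least $(3+z)/4$, so the renormalized equation of state never develops a fold. By Eq. (13), $\bar v_T\le v_T$ and $z\le2\epsilon^2/\bar\epsilon^2$. It follows that

$$
|\bar\eta|\le\frac{4z}{3+z}\,|\eta|\le\frac83\Big(\frac{\epsilon}{\bar\epsilon}\Big)^2|\eta| . \tag{25}
$$

The sign of $v_T-v_L$ is preserved and $|\eta|$ decreases monotonically. The transonic equation of state, identified as a fixed point in Ref. [9], thus attracts every equation of state under this flow.

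For the NG string, Eqs. (7) hold with $u,w$ any orthonormal tangent frame, whenever the averaged string has a rest frame. They give $\bar\epsilon\bar\tau=\mu^2$ at once, as they do for any string with $\epsilon\tau=\mu^2$. This recovers the result of Carter [3] and Martin [4], who traced the higher order deviation reported in Ref. [9] to the weight used in averaging. Conversely, no other equation of state is preserved by all wiggles, since the solutions (14) move any bare state along a hyperbola of constant $\epsilon\tau$.

We end with current-carrying cosmic strings, whose wiggles need not be small, transverse or symmetric. We allow $j\neq0$ again. Suppose that $\epsilon,\tau\to\mu$ as $n\to0$, and that $\nu\le\kappa n$ for some constant $\kappa$. This is the behavior of massless carriers, for which $\epsilon-\mu\propto n^2$ at low density. Let $\epsilon_m$ and $\nu_m$ be upper bounds on the bare $\epsilon$ and $\nu$. Since $v_L^2\ge0$ we have $\tau\le\mu\le\epsilon$, and hence $|\epsilon\tau-\mu^2|\le\mu(\epsilon-\tau)$. Using $|w^0|\le u^0$ in Eq. (9), we find

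$$
[\epsilon-\tau]\le\kappa(\epsilon_m+\mu)\,\frac{\bar n^2}{\bar\epsilon}. \tag{26}
$$

The local Lorentz factor $\Gamma$ of the transverse motion satisfies $\Gamma^2=(u^0)^2-(w^0)^2=\sum_i(u^0w^i-w^0u^i)^2$, so $|J|\le\Gamma\le u^0$. The second of Eqs. (7) then gives $|\bar\epsilon\bar\tau-\mu^2|\le\mu[(\epsilon-\tau)\Gamma]$. Choose any $\Gamma_*$, and let $F_*$ be the fraction of the carriers found where $\Gamma>\Gamma_*$, defined with an upper limit in Eq. (4) if necessary. We use Eq. (26) where $\Gamma\le\Gamma_*$, and $(\epsilon-\tau)\Gamma\le\nu_mnu^0$ elsewhere. The result is

$$
|\bar\epsilon\bar\tau-\mu^2|\le\mu\kappa(\epsilon_m+\mu)\,\Gamma_*\frac{\bar n^2}{\bar\epsilon}+\mu\,\nu_m\,\bar n\,F_* . \tag{27}
$$

Now let the wiggliness grow, $\bar\epsilon\to\infty$, at fixed $\bar n$, $\epsilon_m$ and $\nu_m$. Then $\bar\epsilon\bar\tau\to\mu^2$, unless a finite fraction of the carriers collects on parts of the string with diverging Lorentz factor. Within our assumptions of homogeneous wiggles in flat spacetime, without shocks or reconnections, the transonic model therefore describes sufficiently wiggly strings with massless carriers, whatever the rest of their equation of state. How much wiggliness a cosmic network actually acquires is a separate question, which the sum rules do not answer.

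---

[1] B. Carter, Phys. Rev. D **41**, 3869 (1990).

[2] A. Vilenkin, Phys. Rev. D **41**, 3038 (1990).

[3] B. Carter, Phys. Rev. Lett. **74**, 3098 (1995), hep-th/9411231.

[4] X. Martin, Phys. Rev. Lett. **74**, 3102 (1995).

[5] Y. Brenier, math/0610148; G. Bellettini, J. Hoppe, M. Novaga and G. Orlandi, arXiv:1001.4410.

[6] C. J. A. P. Martins, E. P. S. Shellard and J. P. P. Vieira, arXiv:1405.7722; A. R. R. Almeida and C. J. A. P. Martins, arXiv:2107.11653.

[7] E. Witten, Nucl. Phys. **B249**, 557 (1985).

[8] P. Peter, Phys. Rev. D **45**, 1091 (1992).

[9] J. Hong, J. Kim and P. Sikivie, Phys. Rev. Lett. **69**, 2611 (1992), hep-ph/9210210.

[10] J. Kim and P. Sikivie, Phys. Rev. D **50**, 7410 (1994), hep-ph/9405227.

[11] F. Murat, Ann. Scuola Norm. Sup. Pisa **5**, 489 (1978); L. Tartar, in *Nonlinear Analysis and Mechanics: Heriot-Watt Symposium*, Vol. IV (Pitman, 1979).

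[12] D. Serre, Ann. Inst. H. Poincaré, Anal. Non Linéaire **8**, 351 (1991).

[13] A. B. Zamolodchikov, hep-th/0401146.

[14] B. Carter, Phys. Lett. B **224**, 61 (1989); **228**, 446 (1989).

[15] F. A. Smirnov and A. B. Zamolodchikov, arXiv:1608.05499; A. Cavaglià, S. Negro, I. M. Szécsényi and R. Tateo, arXiv:1608.05534.
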